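\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Contraction of quantum conditional mutual information:\\ single channels and chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong data processing problem for quantum conditional mutual information is solved. We express the best contraction coefficient of a channel, under arbitrary quantum side information, through its Choi matrix. The coefficient is less than one exactly under Doeblin's condition, which replaces the condition conjectured by Chen, Kato and Brand\~ao. It follows that circuits with arbitrary gates of fan-in $k$ forget their input above a depolarizing noise level $1-\Theta(k^{-1/2})$. For finitely correlated states, the conditional mutual information always decays at least polynomially. The decay is generically exponential when the output and the environment have different dimensions, and is of order $n^{-2}$ in an explicit qubit example.
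\end{abstract}

\section{Introduction}\label{sec-1}

A noisy memory gradually loses the information about its initial state. The observer, however, usually holds other data as well, such as the earlier outputs of the same device or the other wires of a circuit. One therefore needs a rate of forgetting which is valid whatever these data are. Classical data can be fixed by conditioning, and this reduces the question to the one without them. For quantum data there is no such reduction.

Let $\E$ be a quantum channel from a system $C$ of dimension $d\ge2$ to a system $C'$. For a state of $ABC$, the conditional mutual information
\[
I(A:C|B)=I(A:BC)-I(A:B)
\]
measures how much $C$ adds to what $B$ tells about $A$. Apply $\E$ to $C$ and set
\begin{equation}\label{eta}
\eta(\E)=\sup\frac{I(A:C'|B)}{I(A:C|B)},
\end{equation}
where the supremum is over all finite dimensional systems $A,B$ and all states with nonzero denominator. By strong subadditivity \cite{LR}, $\eta(\E)\le1$. The problem is to find $\eta(\E)$ and, first of all, to decide when $\eta(\E)<1$.

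When all systems are classical, \eqref{eta} is the strong data processing constant of Ahlswede and G\'acs \cite{AG}. It governs the flow of information through noisy circuits; see Evans and Schulman \cite{ES} and Polyanskiy and Wu \cite{PW}. In nonlinear filtering, rates valid for all observations were obtained by Baxendale, Chigansky and Liptser \cite{BCL}. They compare two estimates of the initial state, one based on the observations alone and the other also on the current hidden state. The gap between the two is contracted in time, and the unknown filter is eliminated from the rate by a minimization. One fully positive row of the intensity matrix turns out to suffice.

Quantum contraction coefficients were studied by Lesniewski and Ruskai \cite{LeR}, and their versions with a reference system by Hirche, Rouz\'e and Stilck Fran\c{c}a \cite{HRF} and by Gao and Rouz\'e \cite{GR}. A general upper bound comes from Doeblin's condition: if, for some $\alpha>0$ and some state $\tau$,
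\begin{equation}\label{doeblin}
\rho\mapsto\E(\rho)-\alpha\tr(\rho)\,\tau\quad\text{is completely positive},
\end{equation}
then $\E$ is a degraded erasure channel and $\eta(\E)\le1-\alpha$ (see \cite{CKB}, \cite{Hi}, \cite{GHNW}).

Chen, Kato and Brand\~ao \cite{CKB} conjectured that $\eta(\E)<1$ whenever the correctable algebra of $\E$ is trivial. Their aim was the exponential decay of conditional mutual information in finitely correlated states \cite{FNW}, the quantum counterparts of hidden Markov processes. They proved this decay for special classes of channels and conjectured it for generic ones.

The same difficulty arises for quantum circuits with depolarizing noise of strength $p$ on the wires. Razborov \cite{Ra} showed that circuits with arbitrary gates of fan-in $k$ forget their input if $p>1-1/k$. Kempe, Regev, Unger and de Wolf \cite{KRUW} reached $p>1-\Theta(k^{-1/2})$, but for unitary $k$-qubit gates and one output qubit. The case of general gates, which may measure, discard and supply qubits, was left open.

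In the present paper we study an analogue of the forgetting problem of \cite{BCL} for noncommuting observations, and find the exact answer. If the Choi matrix $J$ of $\E$ is invertible, then
\[
1-\eta(\E)=\min_\pi\ \tr\Big[\big(\tr_C[(1\otimes\pi)J^{-1}]\big)^{-1}\Big],
\]
where $\pi$ runs over the states of $C$. A similar formula holds for singular $J$. It shows that \eqref{doeblin} is also necessary for $\eta(\E)<1$. To our knowledge, neither the formula nor the necessity was known.

For circuits with arbitrary gates of fan-in $k$ we obtain forgetting as soon as
\[
p>1-\frac{1+\sqrt{1+3k}}{3k},
\]
and the order $k^{-1/2}$ cannot be improved. For $k=2$ this lowers Razborov's $50\%$ to $39.3\%$. (For unitary gates the bound $35.7\%$ of \cite{KRUW} remains better.)

For finitely correlated states we prove generic exponential decay when the output and the environment have different dimensions. We also show that exponential decay can fail, and that a polynomial bound never does. The generic behavior for equal dimensions is not determined here.

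Section \ref{sec-2} fixes the notation, reduces the contraction to an operator inequality and discusses the conjecture of \cite{CKB}. A chain with power law decay is described in section \ref{sec-3}. Section \ref{sec-4} states the main results, and sections \ref{sec-5} and \ref{sec-6} contain their proofs.

\section{Preliminaries and connection to the conjecture in \cite{CKB}}\label{sec-2}

\subsection{Notations}

All Hilbert spaces are finite dimensional and are denoted by the same letters as the systems. Logarithms are natural. We write $S$ for the von Neumann entropy, $D$ for the relative entropy and $h$ for the binary entropy. Identity operators and identity channels on spectator systems are omitted.

Fix Kraus operators $K_a:C\to C'$ of $\E$, and let $E$ be the space with orthonormal basis $|a\rangle$. Define $V:C\to C'\otimes E$ and $W:E\to C'\otimes C$ by
\begin{equation}\label{VW}
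V\psi=\sum_aK_a\psi\otimes|a\rangle,\qquad W|a\rangle=\sum_iK_a|i\rangle\otimes|i\rangle .
\end{equation}
Then $V$ is an isometry, the adjoint channel is $\E^*(y)=V^*yV$, and
\[
J=WW^*=\sum_{i,j}\E(|i\rangle\langle j|)\otimes|i\rangle\langle j|
\]
is the Choi matrix. By $J^{-1}$ we mean its Moore--Penrose inverse. Set
\[
\F=\{\beta\in C':\ \beta\otimes C\subset\operatorname{ran}J\}.
\]
Thus $\beta\in\F$ if and only if all operators $|\beta\rangle\langle\psi|$, $\psi\in C$, lie in the span of the $K_a$.

Suppose $\F\ne\{0\}$. For a state $\tau$ supported in $\F$ and a state $\pi$ of $C$, define $G_\tau$ on $C$ and $H_\pi$ on $\F$ by
\[
G_\tau=\tr_{C'}\big[(\tau\otimes1)J^{-1}(\tau\otimes1)\big],\qquad
\langle\beta,H_\pi\beta\rangle=\tr\big[(|\beta\rangle\langle\beta|\otimes\pi)J^{-1}\big].
\]
Note that $H_\pi\ge\|J\|^{-1}$ on $\F$. Put
\begin{equation}\label{theta}
\theta(\E)=\min_\pi\tr H_\pi^{-1}\quad\text{if }\F\ne\{0\},\qquad\theta(\E)=0\quad\text{otherwise}.
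\end{equation}

\subsection{Two least squares estimates}

For states $\rho,\sigma$ and $t>0$, let
\[
f_t(\rho,\sigma)=\min_x\big\{\tr\rho(1-x)^*(1-x)+t\tr\sigma xx^*\big\}.
\]
If $\operatorname{supp}\rho\subset\operatorname{supp}\sigma$, then
\begin{equation}\label{kosaki}
D(\rho\|\sigma)=\int_0^\infty\Big(\frac t{1+t}-f_t(\rho,\sigma)\Big)\frac{dt}t .
\end{equation}
This is the finite dimensional case of Kosaki's formula \cite{Ko}. Indeed, let $p_i,q_j$ be the eigenvalues of $\rho,\sigma$, and let $o_{ij}$ be the overlaps of their eigenvectors. Entrywise minimization gives $f_t=\sum|o_{ij}|^2\,tp_iq_j/(p_i+tq_j)$, and integration gives $\sum|o_{ij}|^2p_i\log(p_i/q_j)$.

Hence $I(A:C|B)$ is an integral of gaps between two least squares errors, one with access to $C$ and one without. This resembles the gap used in Proposition 2.1 of \cite{BCL}. The next statement tells how to contract it.

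\begin{proposition}\label{pro-ls}
Let $R$ be a system and $0\le\theta\le1$. Assume that there are linear, unital, adjoint preserving maps $y\mapsto x_0$ and $y\mapsto x_1$, from the operators on $RC'$ to the operators on $R$ and on $RC$ respectively, such that
\begin{equation}\label{second}
\E^*(y^*y)\ge(1-\theta)\,x_1^*x_1+\theta\,x_0^*x_0 .
\end{equation}
Then, for all states $\rho,\sigma$ of $RC$ with $D(\rho\|\sigma)<\infty$,
\begin{equation}\label{main}
D(\E\rho\|\E\sigma)\le(1-\theta)\,D(\rho\|\sigma)+\theta\,D(\rho_R\|\sigma_R).
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{second} to $1-y$ and evaluate in $\rho$. Apply it also to $y^*$ and evaluate in $t\sigma$. The sum of the two inequalities gives
\[
\tr(\E\rho)(1-y)^*(1-y)+t\tr(\E\sigma)yy^*\ge(1-\theta)f_t(\rho,\sigma)+\theta f_t(\rho_R,\sigma_R).
\]
Minimize over $y$ and use \eqref{kosaki}.
\end{proof}

\subsection{Connection to the conjecture in \cite{CKB}}\label{sec-2.3}

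A \emph{chain} is specified by an isometry $V:C\to B\otimes E\otimes C$, with $\dim C=d$, $\dim B=b$ and $\dim E=e$. Here $C$ is the memory, $B$ is the output and $E$ is discarded. Let $\N:C\to BC$ be the resulting channel, and let $\N_n:C\to B_1^nC_n$ be its $n$-fold iteration along the memory, where $B_i^j=B_i\cdots B_j$. Starting from any state of $AC$, put
\[
I_n=I(A:C_n|B_1^n).
\]
By the chain rule,
\[
I_{n+\ell}\le I(A:B_{n+1}^{n+\ell}C_{n+\ell}|B_1^n)\le\eta(\N_\ell)\,I_n .
\]
Since $I_0\le2\log d$, data processing yields, for all $n,r,\ell$,
\begin{equation}\label{chain}
I(A:B_{n+1}^{n+r}|B_1^n)\le I_n\le2\log d\cdot\eta(\N_\ell)^{\lfloor n/\ell\rfloor}.
\end{equation}
In particular, $A$ may consist of earlier outputs of the same chain.

The correctable algebra of a channel is the commutant of the operators $K_a^*K_{a'}$. Its triviality does not imply $\eta<1$ even classically, as is seen from the cyclic example discussed in \cite{BCL}, which goes back to Kaijser \cite{Kai}. Let a state in $\mathbb Z_4$ stay or advance by one with equal probabilities, and let the output be the parity of the new state. The operators $K_a^*K_{a'}$ include multiples of all $|x\rangle\langle x\pm1|$, so their commutant is trivial. Yet, if $A$ is a copy of an initial state uniform on $\{0,2\}$, then $I_n=\log2$ for all $n$.

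This example is not fully convincing. It transmits a bit without error, and its outputs are independent. One may try to repair the conjecture by requiring that the $K_a^*K_{a'}$ \emph{span} the full matrix algebra, and by asking only for decay among the outputs. The next section shows that this does not help.

\section{Counterexample}\label{sec-3}

Take $d=b=e=2$, let $s=(|10\rangle-|01\rangle)/\sqrt2\in B\otimes E$, and define
\begin{equation}\label{example}
V|0\rangle=\frac{s\otimes|0\rangle+|00\rangle\otimes|1\rangle}{\sqrt2},\qquad
V|1\rangle=\frac{|11\rangle\otimes|0\rangle-s\otimes|1\rangle}{\sqrt2}.
\end{equation}
The Kraus operators $K_a=\langle a|_EV$ of $\N$ satisfy
\[
K_0^*K_0=\operatorname{diag}(\tfrac34,\tfrac14),\quad K_1^*K_1=\operatorname{diag}(\tfrac14,\tfrac34),\quad K_0^*K_1=\tfrac1{\sqrt2}|0\rangle\langle1| ,
\]
so the products $K_a^*K_{a'}$ span all $2\times2$ matrices. The maximally mixed state of the memory is invariant. We start from it, so that the output is stationary, and write $S_n=S(B_1^n)$.

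\begin{proposition}\label{pro-ent}
$S_n=\sum_{j=1}^nh\big(\cos^2\frac{\pi j}{2(n+1)}\big)$.
\end{proposition}

The proof identifies the output with a free fermion state and is given in the appendix.

\begin{proposition}\label{pro-power}
For the chain \eqref{example},
\[
\lim_{m\to\infty}I\big(B_1^m:B_{m+n+1}^{2m+n}\,\big|\,B_{m+1}^{m+n}\big)
=\sum_{j\ge1}\frac1{j\,(4j^2(n+1)^2-1)}\sim\frac{\zeta(3)}{4n^2}.
\]
\end{proposition}

\begin{proof}
The series $\log(4\sin^2\frac u2)=-2\sum_{j\ge1}j^{-1}\cos ju$ and its shift by $\pi$ give
\[
h\big(\cos^2\tfrac u2\big)=2\log2-1-\sum_{j\ge1}\frac{\cos2ju}{j(4j^2-1)} .
\]
Sum this over $u=\pi i/(n+1)$, $i=0,\dots,n$. The term $i=0$ is zero, and only the multiples $j$ of $n+1$ survive. Hence $S_n=(n+1)(2\log2-1)-r_n$, where $r_n$ is the series in the statement. The conditional mutual information equals
\[
2S_{m+n}-S_n-S_{2m+n}=r_n+r_{2m+n}-2r_{m+n},
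\]
which tends to $r_n$.
\end{proof}

Thus a finitely correlated state need not have exponentially decaying conditional mutual information. By \eqref{chain}, in this example $\eta(\N_\ell)=1$ for every $\ell$.

\section{Main results}\label{sec-4}

\subsection{Single channels}

\begin{theorem}\label{theo-main}
For every channel $\E$ with input dimension $d\ge2$,
\[
\eta(\E)=1-\theta(\E).
\]
Moreover, \eqref{main} holds with $\theta=\theta(\E)$ for every system $R$. The supremum in \eqref{eta} does not change if $A$ is restricted to a classical bit and $B$ to dimension $d^2$.
\end{theorem}

\begin{corollary}\label{cor}
{\rm 1.} $\eta(\E)<1$ if and only if \eqref{doeblin} holds for some $\alpha>0$ and some state $\tau$.

{\rm 2.} $1-\eta(\E_1\otimes\E_2)=(1-\eta(\E_1))(1-\eta(\E_2))$.

{\rm 3.} For the depolarizing channel $\rho\mapsto\lambda\rho+(1-\lambda)1/d$, $0\le\lambda\le1$,
\[
\eta=\frac{(d^2-1)\lambda^2}{1+(d^2-2)\lambda}.
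\]

{\rm 4.} For a classical channel $P(y|x)$,
\[
1-\eta=\min_\pi\sum_y\Big(\sum_x\frac{\pi_x}{P(y|x)}\Big)^{-1},
\]
where $y$ runs over the letters with $P(y|x)>0$ for all $x$.
\end{corollary}

\begin{remark}
Quantum side information matters even for classical channels. Let each of three letters be sent to one of the other two with equal probabilities. For classical $A,B,C$ the ratio in \eqref{eta} is at most the Dobrushin coefficient $1/2$. Nevertheless $\eta=1$.
\end{remark}

A \emph{circuit} is a finite acyclic network of wires and gates. A gate is an arbitrary channel from its incoming wires to its outgoing wires, and the number of the latter is not restricted. Before entering a gate, a wire $w$ passes through a noise channel $\E_w$. Declare such a wire open with probability $\eta(\E_w)$, independently of the others. Output wires are always open. The following is the quantum version of the bounds in \cite{ES} and \cite{PW}.

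\begin{theorem}\label{theo-circ}
Let the input wires and a system $A$ be in an arbitrary joint state. Let $O$ be a set of output wires, and let $Z$ be the set of input wires joined to $O$ by an open directed path. Then
\begin{equation}\label{perc}
I(A:O)\le\mathsf E\,I(A:Z).
\end{equation}
Suppose that the $\eta(\E_w)$ over the incoming wires of each gate sum to at most $\kappa$, and that every path from an input to $O$ crosses at least $T$ gates. Then the outputs $\rho_O,\sigma_O$ of any two input states satisfy
\begin{equation}\label{forget}
\|\rho_O-\sigma_O\|_1^2\le8\log2\cdot|O|\,\kappa^T .
\end{equation}
\end{theorem}

Consider qubit circuits with gates of fan-in at most $k$ and noise $\rho\mapsto(1-p)\rho+p\,1/2$. Let $p_k$ be the infimum of those $p$ for which $\|\rho_O-\sigma_O\|_1\to0$ as $T\to\infty$, uniformly over circuits, inputs and single output wires $O$.

\begin{corollary}\label{cor-thr}
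For all $k$,
\[
p_k\le1-\frac{1+\sqrt{1+3k}}{3k},
\]
and $1-p_k=\Theta(k^{-1/2})$ as $k\to\infty$.
\end{corollary}

\subsection{Chains}

We say that a property is \emph{generic} if it holds on an open dense set of isometries $V$ of full Haar measure.

\begin{theorem}\label{theo-gen}
Fix $d\ge2$, $b$ and $e$.

{\rm 1.} If $e>b$, then generically $\eta(\N_\ell)<1$ for some $\ell$. If $e\le b$, then generically $\eta(\N_\ell)=1$ for all $\ell$.

{\rm 2.} If $e\ne b$, then generically there are $K,c>0$ such that $I_n\le K\exp(-cn)$ for all $n$ and all initial states.
\end{theorem}

\begin{theorem}\label{theo-all}
For every chain there is a constant $K$ such that, for all initial states, all $n\ge2$ and all $r\ge1$,
\[
I(A:B_{n+1}^{n+r}|B_1^n)\le K\,\frac{\log^2n}n .
\]
\end{theorem}

\begin{remark}
By Proposition \ref{pro-power} and Theorem \ref{theo-all}, the worst case decay exponent among finitely correlated states lies between $1$ and $2$. We do not know its value.
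\end{remark}

\section{Proofs for single channels}\label{sec-5}

\subsection{The proof of Theorem \ref{theo-main}}

We first put \eqref{theta} in a dual form.

\begin{lemma}\label{lem-dual}
If $\F\ne\{0\}$, then $\theta(\E)=\max_\tau\|G_\tau\|^{-1}$, where $\tau$ runs over the states supported in $\F$.
\end{lemma}

\begin{proof}
The function $\tr(\pi G_\tau)=\tr(\tau H_\pi\tau)$ is convex in $\tau$ and linear in $\pi$. By the Cauchy--Schwarz inequality,
\[
1=(\tr\tau)^2\le\tr H_\pi^{-1}\cdot\tr(\tau H_\pi\tau),
\]
with equality for the state $\tau=H_\pi^{-1}/\tr H_\pi^{-1}$. Both variables range over compact convex sets, so the minimax theorem gives
\[
\min_\tau\|G_\tau\|=\min_\tau\max_\pi\tr(\pi G_\tau)=\max_\pi\big(\tr H_\pi^{-1}\big)^{-1}.\qedhere
\]
\end{proof}

The next lemma provides the upper bound.

\begin{lemma}\label{lem-up}
Let $\tau$ be a state supported in $\F$. Then $\|G_\tau\|\ge1$, and the assumption of Proposition \ref{pro-ls} holds for every $R$ and every $0\le\theta<\|G_\tau\|^{-1}$.
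\end{lemma}

\begin{proof}
Put $\widetilde W=(\tau\otimes1)J^{-1}W$. Define $L_a:C\to C'$ by $\widetilde W|a\rangle=\sum_iL_a|i\rangle\otimes|i\rangle$, and let $U\psi=\sum_aL_a\psi\otimes|a\rangle$. The range of $\tau\otimes1$ lies in that of $J$, so
\[
W\widetilde W^*=\tau\otimes1,\qquad\widetilde W\widetilde W^*=(\tau\otimes1)J^{-1}(\tau\otimes1).
\]
The first identity means that $\sum_aK_a|i\rangle\langle j|L_a^*=\delta_{ij}\tau$. Equivalently, for every operator $y$ on $RC'$,
\begin{equation}\label{UV}
U^*yV=x_0,\qquad\text{where }x_0:=\tr_{C'}[(1\otimes\tau)y].
\end{equation}
The partial trace of the second identity over $C'$ shows that $G_\tau$ is the transpose of $U^*U$. Taking $y=1$ in \eqref{UV} gives $U^*V=1$. Hence $\|G_\tau\|=\|U\|^2\ge1$ and
\begin{equation}\label{norm}
(V-\theta U)^*(V-\theta U)=1-2\theta+\theta^2U^*U\le1-\theta .
\end{equation}

Let $z=y-x_0$ and $m=V^*zV$. By \eqref{UV}, $U^*zV=0$, so that $m=(V-\theta U)^*zV$. Therefore \eqref{norm} implies
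\[
m^*m\le(1-\theta)\,V^*z^*zV .
\]
Set $x_1=x_0+m/(1-\theta)$. The maps $y\mapsto x_0$ and $y\mapsto x_1$ are linear, unital and adjoint preserving. Since $x_0$ acts on $R$ only,
\begin{align*}
\E^*(y^*y)&=x_0^*x_0+x_0^*m+m^*x_0+V^*z^*zV\\
&\ge x_0^*x_0+x_0^*m+m^*x_0+\frac{m^*m}{1-\theta}=(1-\theta)x_1^*x_1+\theta x_0^*x_0 .\qedhere
\end{align*}
\end{proof}

Choose the optimal $\tau$ and let $\theta\uparrow\theta(\E)$. This proves \eqref{main} with $\theta=\theta(\E)$ when $\F\neq\{0\}$. When $\F=\{0\}$, \eqref{main} is the ordinary data processing inequality. Now take $R=AB$ and $\sigma=\rho_A\otimes\rho_{BC}$. We obtain
\begin{equation}\label{mi}
I(A:BC')\le(1-\theta(\E))\,I(A:BC)+\theta(\E)\,I(A:B),
\end{equation}
that is, $\eta(\E)\le1-\theta(\E)$.

\begin{remark}
The number $\log\|G_\tau\|$ is the geometric R\'enyi divergence of order $2$ between the constant channel with output $\tau$ and $\E$, in the form found by Fang and Fawzi \cite{FF}. Comparing channels through a linear, possibly nonpositive, map which controls second moments is not a new device. As we recall, C.~Zhu and X.~Wang used such a map to compare a channel with its complement.
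\end{remark}

For the lower bound we use the following expansion. If $\gamma,\gamma'$ are states and $\Pi$ is the projection onto $\ker\gamma$, then, as $\eps\downarrow0$,
\begin{equation}\label{pert}
S\big((1-\eps)\gamma+\eps\gamma'\big)=S(\gamma)+\tr(\Pi\gamma')\,\eps\log\tfrac1\eps+O(\eps).
\end{equation}
Indeed, by first order perturbation theory the nonzero eigenvalues of $\gamma$ move by $O(\eps)$. The zero ones become $\eps\mu_j+O(\eps^2)$, where $\mu_j$ are the eigenvalues of the compression of $\gamma'$ to $\ker\gamma$.

\begin{lemma}\label{lem-low}
Let $\pi$ be an invertible state of $C$. There are states of $ABC$, with $A$ a classical bit and $\dim B=d^2$, along which the ratio in \eqref{eta} tends to $1-w$. Here $w\le\tr H_\pi^{-1}$ if $\F\ne\{0\}$, and $w=0$ otherwise.
\end{lemma}

\begin{proof}
Let $L$ be a copy of $C$, and consider the unit vector
\[
\phi=\sum_{i,l}\overline{\langle i|\pi^{1/2}|l\rangle}\ |i\rangle\otimes|l\rangle\in C\otimes L .
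\]
Complete it to an orthonormal basis $\phi,u_1,\dots,u_N$, where $N=d^2-1$. Let $B$ have the basis $|0\rangle,\dots,|N\rangle$, and put
\[
\Omega=\frac1{\sqrt N}\sum_{j=1}^N|j\rangle\otimes u_j,\qquad
\Omega_\pm=\sqrt{1-\eps}\,\Omega\pm\sqrt\eps\,|0\rangle\otimes\phi .
\]
Let $A$ be a uniform sign. Given $A=\pm$, prepare $\Omega_\pm$ on $BCL$ and discard $L$. The two states have the same marginal on $B$, so $I(A:B)=0$.

We compute $I(A:BC')$, which is the entropy of the average state of $BC'$ minus the average of the two entropies. Introduce the states of $EL$
\[
\gamma=\frac1N\sum_{j=1}^N\tr_{C'}V|u_j\rangle\langle u_j|V^*,\qquad\gamma'=\tr_{C'}V|\phi\rangle\langle\phi|V^* .
\]
The vectors $V\Omega_\pm$ are pure, and both have the marginal $(1-\eps)\gamma+\eps\gamma'$ on $EL$. So their entropies on $BC'$ are given by \eqref{pert}. The average state of $BC'$ is the orthogonal sum of the marginals of $V\Omega$ and $|0\rangle\otimes V\phi$, with weights $1-\eps$ and $\eps$. Its entropy is $S(\gamma)+\eps\log\frac1\eps+O(\eps)$. Hence
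\[
I(A:C'|B)=(1-w)\,\eps\log\tfrac1\eps+O(\eps),\qquad w=\tr(\Pi\gamma').
\]
The same computation applies to the identity channel. In that case $\gamma=(d\cdot1-\tr_C|\phi\rangle\langle\phi|)/N$ is invertible, because $d\ge2$. Thus $I(A:C|B)=\eps\log\frac1\eps+O(\eps)$, and the ratio tends to $1-w$.

It remains to bound $w$. For $\zeta=\sum_{a,l}\zeta_{al}|a\rangle\otimes|l\rangle\in E\otimes L$, define $K_\zeta:C\otimes L\to C'$ by
\[
K_\zeta(|i\rangle\otimes|l\rangle)=\sum_a\overline{\zeta_{al}}\,K_a|i\rangle .
\]
Then $\langle\zeta,\gamma\zeta\rangle=N^{-1}\sum_j\|K_\zeta u_j\|^2$ and $\langle\zeta,\gamma'\zeta\rangle=\|K_\zeta\phi\|^2$. If $\zeta\in\ker\gamma$, it follows that $K_\zeta=|\beta_\zeta\rangle\langle\phi|$ with $\beta_\zeta=K_\zeta\phi$. In terms of \eqref{VW} this reads
\[
W\xi_l=\beta_\zeta\otimes\pi^{1/2}|l\rangle,\qquad\xi_l=\sum_a\overline{\zeta_{al}}\,|a\rangle,\qquad l=1,\dots,d .
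\]
Since $\pi$ is invertible, $\beta_\zeta\in\F$. In particular, $w=0$ if $\F=\{0\}$. Otherwise, as $W^*J^{-1}W$ is a projection,
\begin{equation}\label{Hbound}
\langle\beta_\zeta,H_\pi\beta_\zeta\rangle=\sum_l\langle W\xi_l,J^{-1}W\xi_l\rangle\le\|\zeta\|^2 .
\end{equation}
Let $M$ be the matrix with columns $\beta_\zeta\in\F$, where $\zeta$ runs over an orthonormal basis of $\ker\gamma$. The map $\zeta\mapsto\beta_\zeta$ is antilinear, so \eqref{Hbound} gives $\|H_\pi^{1/2}M\|\le1$. Hence $MM^*\le H_\pi^{-1}$ and $w=\tr MM^*\le\tr H_\pi^{-1}$.
\end{proof}

Invertible states are dense, and $\tr H_\pi^{-1}$ is continuous in $\pi$. So Lemma \ref{lem-low} gives $\eta(\E)\ge1-\theta(\E)$, which completes the proof of the theorem.

\subsection{The proof of Corollary \ref{cor}}

1. Condition \eqref{doeblin} says that $J\ge\alpha\,\tau\otimes1$. This holds for some $\alpha>0$ exactly when $\tau$ is supported in $\F$. On the other hand, $\theta(\E)>0$ exactly when $\F\ne\{0\}$.

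2. For the product channel, $J=J_1\otimes J_2$ and
\[
\F=(\F_1\otimes C_2')\cap(C_1'\otimes\F_2)=\F_1\otimes\F_2 .
\]
If this space is zero, both sides vanish. Otherwise, product states $\pi$ in \eqref{theta} give $\theta\le\theta_1\theta_2$, and product states $\tau$ in Lemma \ref{lem-dual} give the opposite inequality.

3. For $\lambda=1$ we have $\F=\{0\}$. For $\lambda<1$, the matrix $J$ has the eigenvalue $(1-\lambda)/d$ with multiplicity $d^2-1$, and the simple eigenvalue $(1-\lambda)/d+\lambda d$. Both partial traces of $J^{-1}$ are scalar. Taking $\pi=\tau=1/d$ in \eqref{theta} and in Lemma \ref{lem-dual}, we get the same value:
\[
\theta=\frac{d^3}{\tr J^{-1}}=\frac{(1-\lambda)(1+(d^2-1)\lambda)}{1+(d^2-2)\lambda}.
\]

4. Here $J$ is diagonal with entries $P(y|x)$. The space $\F$ is spanned by the indicated letters $y$, and $H_\pi$ is diagonal with entries $\sum_x\pi_x/P(y|x)$, where $\pi_x=\langle x|\pi|x\rangle$.

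\subsection{The proofs of Theorem \ref{theo-circ} and Corollary \ref{cor-thr}}

We follow the backward induction of \cite{PW}. Arrange the gates and the noise channels in an order of execution, and undo them one at a time. We keep a random set $Y$ of currently existing wires, starting with $Y=O$, and update it as follows.

If a gate has an outgoing wire in $Y$, remove its outgoing wires from $Y$ and add all its incoming wires. By data processing, $I(A:Y)$ does not decrease.

If the operation is the noise on a wire $w\in Y$, keep $w$ when it is open and remove it otherwise. The status of $w$ has not been examined before. So, by \eqref{mi} with $B=Y\setminus\{w\}$, the expectation of $I(A:Y)$ does not decrease.

Any other operation leaves both $Y$ and the state of $AY$ unchanged. At the end $Y=Z$, and \eqref{perc} follows.

For \eqref{forget}, let $A$ be a uniform bit selecting one of the two inputs. Then $I(A:Z)\le\log2$, and $I(A:Z)=0$ if $Z$ is empty. The expected number of open paths which go backward from a given output wire through $T$ gates is at most $\kappa^T$. Thus $I(A:O)\le\log2\cdot|O|\kappa^T$. Pinsker's inequality gives $\|\rho_O-\sigma_O\|_1^2\le8I(A:O)$, and the theorem is proved.

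For the corollary put $\lambda=1-p$. By Corollary \ref{cor} we may take $\kappa=3k\lambda^2/(1+2\lambda)$, which is less than one if $\lambda<(1+\sqrt{1+3k})/(3k)$.

The opposite bound comes from the classical majority construction (see \cite{ES2}). For odd $k$, take a $k$-ary tree of gates which measure their inputs and output the majority. Feed it with all zeros or with all ones. The bias toward the correct value satisfies $m_0=1$ and $m_{t+1}=g(\lambda m_t)$, where $g$ is an increasing polynomial with $g(0)=0$ and
\[
g'(0)=k\,2^{1-k}\binom{k-1}{(k-1)/2}\sim\sqrt{2k/\pi}.
\]
If $\lambda g'(0)>1$, then $g(\lambda m)\ge m$ for some $m\in(0,1]$, and so $m_t\ge m$ for all $t$. Hence $1-p_k\le1/g'(0)$. For even $k$ use $p_k\ge p_{k-1}$.

\section{Proofs for chains}\label{sec-6}

\subsection{The proof of Theorem \ref{theo-gen}}

Write $V\psi=\sum_{i,a}|i\rangle\otimes|a\rangle\otimes T^{ia}\psi$, with $d\times d$ matrices $T^{ia}$, $1\le i\le b$, $1\le a\le e$.

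\begin{lemma}\label{lem-poly}
Let $Q$ be a nonzero complex polynomial in the entries of the $T^{ia}$. Then $Q(V)\ne0$ generically.
\end{lemma}

\begin{proof}
Fix an isometry $V_0$. Every linear map $C\to B\otimes E\otimes C$ has the form $gV_0$ with a square matrix $g$, so $g\mapsto Q(gV_0)$ is a nonzero complex polynomial. Such a polynomial cannot vanish on the whole unitary group. Its restriction to this connected group is real analytic, and therefore vanishes only on a closed null set.
\end{proof}

Suppose $e\le b$. The map $E\otimes C\to B\otimes C$ given by $|a\rangle\otimes\psi\mapsto\sum_i|i\rangle\otimes T^{ia}\psi$ is injective for $T^{ia}=\delta_{ia}1$. By Lemma \ref{lem-poly}, applied to a minor, it is generically injective. Its $\ell$-fold iteration $E^{\otimes\ell}\otimes C\to B^{\otimes\ell}\otimes C$ is then injective too. So every nonzero linear combination of the Kraus operators of $\N_\ell$ has rank $d\ge2$. Hence $\F=\{0\}$ and $\eta(\N_\ell)=1$.

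Suppose $e>b$. For the channel $\N_\ell$, the map $W$ in \eqref{VW} is
\[
W_\ell|a_1\cdots a_\ell\rangle=\sum_{i_1,\dots,i_\ell}|i_1\cdots i_\ell\rangle\otimes T^{i_\ell a_\ell}\cdots T^{i_1a_1}\in B^{\otimes\ell}\otimes M_d .
\]
Each vector orthogonal to the range of $W_\ell$ imposes $d$ linear conditions on a vector $\beta\in B^{\otimes\ell}\otimes C$ which is to lie in $\F$. Thus $\F\ne\{0\}$ as soon as the range has codimension less than $b^\ell$. By Lemma \ref{lem-poly}, it suffices to find one family $T^{ia}$, not necessarily isometric, and one $\ell$ with this property.

Let $X$ be the cyclic shift of the basis of $C$, and let $P$ be the projection onto a basis vector. Take
\[
T^{11}=X,\qquad T^{1,b+1}=P,\qquad T^{ii}=1\quad(2\le i\le b),
\]
and let all other matrices be zero. Consider a word $i_1\cdots i_\ell$ in which the letter $1$ occurs $k\ge2d-1$ times. The range of $W_\ell$ contains
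\[
|i_1\cdots i_\ell\rangle\otimes X^jP^{k-j-j'}X^{j'},\qquad0\le j,j'<d,
\]
and these products are all the matrix units. So the codimension is at most $d^2$ times the number of words with fewer than $2d-1$ ones. This number is $o(b^\ell)$ as $\ell\to\infty$, and statement 1 follows from Theorem \ref{theo-main}.

For $e>b$, statement 2 now follows from \eqref{chain}. For $e<b$, enlarge $A$ so that the initial state is pure; this can only increase $I_n$. The state of $AB_1^nE_1^nC_n$ is then pure, and so
\[
I(A:C_n|B_1^n)=I(A:C_n|E_1^n).
\]
It remains to apply the case already proved with the roles of $B$ and $E$ exchanged.

\subsection{The proof of Theorem \ref{theo-all}}

The argument uses observability in place of mixing, an idea from filtering theory \cite{vH}. We need the theorem of Fawzi and Renner \cite{FR}: for any state of $ABF$ there is a channel $\mathcal R:B\to AB$ with
\begin{equation}\label{FR}
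\|\rho_{ABF}-\mathcal R(\rho_{BF})\|_1\le2\sqrt{I(A:F|B)} .
\end{equation}

Let $\M_r:C\to B_1^r$ be $\N_r$ followed by the trace over the memory. The kernels of the $\M_r$ decrease, so there is $\ell\ge1$ with $\ker\M_\ell\subset\ker\M_r$ for all $r$. Choose a linear, Hermiticity preserving map $\Theta$ such that $\M_\ell\Theta\M_\ell=\M_\ell$. Then
\begin{equation}\label{obs}
\M_r\Theta\M_\ell=\M_r\quad\text{for all }r .
\end{equation}
Let $K_0$ be the diamond norm of $\Theta$, and put
\[
\delta_n=\sup_rI(A:B_{n+1}^{n+r}|B_1^n)\le2\log d .
\]
By the chain rule, $\delta_n$ is nonincreasing and $\delta_n-\delta_{n+\ell}=I(A:B_{n+1}^{n+\ell}|B_1^n)$.

\begin{lemma}\label{lem-rec}
There is $K_1$, depending only on the chain, such that for all $n\ge0$ and $N\ge2$
\[
\delta_n\le K_1\log N\,\Big(\sqrt{\delta_n-\delta_{n+\ell}}+\frac1N\Big).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the state of $AB_1^nC_n$. Take $\mathcal R$ from \eqref{FR} with $B=B_1^n$ and $F=B_{n+1}^{n+\ell}$, and set $\widetilde\rho=\mathcal R(\rho_{B_1^nC_n})$. The maps $\mathcal R$ and $\M_\ell$ act on different systems, so
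\[
\|\M_\ell(\rho-\widetilde\rho)\|_1\le2\sqrt{\delta_n-\delta_{n+\ell}} .
\]
The operator $\Theta\M_\ell(\rho-\widetilde\rho)$ is Hermitian, and it is traceless by \eqref{obs}. Write it as $\eps(\omega-\omega')$ with states $\omega,\omega'$ and $0\le\eps\le K_0\sqrt{\delta_n-\delta_{n+\ell}}$. By \eqref{obs},
\begin{equation}\label{mix}
\M_r(\rho+\eps\omega')=\M_r(\widetilde\rho+\eps\omega)\quad\text{for all }r .
\end{equation}

We now use the Alicki--Fannes argument \cite{AF}. For a state $\nu$ of $AB_1^nC_n$, let $\Psi(\nu)$ be the mutual information between $AB_1^n$ and $B_{n+1}^{n+r}$ in the state $\M_r\nu$. Then $0\le\Psi\le2\log d$. The entropy of a mixture with weights $1-q,q$ exceeds the average entropy by an amount in $[0,h(q)]$. So $\Psi$ of a mixture differs from the average of $\Psi$ by an amount in $[-h(q),2h(q)]$. With $q=\eps/(1+\eps)$, \eqref{mix} gives
\[
\Psi(\rho)-\Psi(\widetilde\rho)\le2\eps\log d+3(1+\eps)h(q).
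\]
By data processing, $\Psi(\widetilde\rho)\le I(B_1^n:B_{n+1}^{n+r})$. Hence the left-hand side is at least $I(A:B_{n+1}^{n+r}|B_1^n)$. Finally,
\[
(1+\eps)h(q)\le\eps+\eps\log(1+1/\eps)\le\eps+(\eps+1/N)\log(1+N),
\]
because $\eps\log(1+1/\eps)$ is increasing in $\eps$. Take the supremum over $r$.
\end{proof}

Fix $N\ge\max(2,\ell)$ and put $\Lambda=K_1\log N$. If $\delta_N\le2\Lambda/N$, there is nothing to prove. Otherwise Lemma \ref{lem-rec} gives $\delta_n-\delta_{n+\ell}\ge\delta_n^2/(4\Lambda^2)$ for all $n\le N$. Therefore
\[
\frac1{\delta_{n+\ell}}\ge\frac1{\delta_n}+\frac1{4\Lambda^2}\quad\text{whenever }n+\ell\le N,
\]
and so $\delta_N\le4\Lambda^2/\lfloor N/\ell\rfloor$. The finitely many smaller $N$ are covered by increasing $K$.

\appendix
\section{Proof of Proposition \ref{pro-ent}}

Consider fermionic modes $\mathsf b_1,\mathsf e_1,\dots,\mathsf b_n,\mathsf e_n,\mathsf v_n$, and put
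\[
\mathsf u_j=\frac{\mathsf b_j-\mathsf e_j}{\sqrt2},\qquad\mathsf v_{j-1}=\frac{\mathsf b_j+\mathsf e_j}{\sqrt2},\qquad\mathsf f_j=\frac{\mathsf u_j+\mathsf v_j}{\sqrt2},\qquad j=1,\dots,n .
\]
The modes $\mathsf v_0,\mathsf f_1,\dots,\mathsf f_n$ are orthonormal. For $x_0\in\{0,1\}$ define
\begin{align*}
\Phi_{x_0}&=(\mathsf v_0^*)^{x_0}\,\mathsf f_1^*\cdots\mathsf f_n^*\,|\mathrm{vac}\rangle\\
&=2^{-n/2}\sum_{x_1,\dots,x_n\in\{0,1\}}\Big[\prod_{j=1}^n(\mathsf v_{j-1}^*)^{x_{j-1}}(\mathsf u_j^*)^{1-x_j}\Big](\mathsf v_n^*)^{x_n}|\mathrm{vac}\rangle .
\end{align*}
Let $\beta_j,\eps_j$ be the occupation numbers of $\mathsf b_j,\mathsf e_j$. For $(x_{j-1},x_j)=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, the $j$th factor creates, respectively,
\[
s,\qquad|00\rangle,\qquad-|11\rangle,\qquad(|10\rangle+|01\rangle)/\sqrt2 .
\]
After multiplication by $(-1)^{\beta_jx_{j-1}}$ these become $s$, $|00\rangle$, $|11\rangle$, $-s$, which are the vectors in \eqref{example}.

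Now reorder the modes so that $\mathsf b_1,\dots,\mathsf b_n$ come first. This multiplies each amplitude by $(-1)^{\sum_{i<j}\eps_i\beta_j}$. Since $\beta_i+\eps_i=x_{i-1}+1-x_i$,
\[
\sum_{i<j}\eps_i\beta_j\equiv\sum_j\beta_jx_{j-1}+x_0\sum_j\beta_j+\Big[\sum_j(j-1)\beta_j+\sum_{i<j}\beta_i\beta_j\Big]\pmod2 .
\]
The first sum supplies exactly the signs needed to produce \eqref{example}. The second is a power of the parity of the $\mathsf b$ modes. It commutes with their reduced state, because $\Phi_{x_0}$ has a definite particle number. The bracket defines a unitary on $B_1^n$ which does not depend on $x_0$.

Consequently, the state of $B_1^n$ is unitarily equivalent to the restriction of $\frac12\sum_{x_0}|\Phi_{x_0}\rangle\langle\Phi_{x_0}|$ to the $\mathsf b$ modes. This mixture is the gauge invariant quasi-free state in which each $\mathsf f_j$ is filled, $\mathsf v_0$ is half filled, and all orthogonal modes are empty. Its restriction is quasi-free with covariance
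\[
\langle\mathsf b_i^*\mathsf b_j\rangle=\tfrac12\delta_{ij}+\tfrac14\delta_{|i-j|,1}.
\]
The eigenvalues of this matrix are $\cos^2\frac{\pi j}{2(n+1)}$, $j=1,\dots,n$, and the entropy of a quasi-free state is the sum of $h$ over the eigenvalues of its covariance. \qed

\end{document}
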